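\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\Large\bf Bertrand's theorem for momentum-dependent central forces\\[4pt] and the classification of Zernike-type Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We solve Bertrand's problem for the Hamiltonians
$$
\cH=\bp^2+V(r,\bq\cdot\bp),\qquad r=|\bq| ,
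$$
which describe velocity-dependent central forces. For an arbitrary smooth potential $V$, we prove that all trajectories near a stable circular orbit are closed if and only if $\cH$ is given by an explicit formula in terms of a holomorphic function, a rational number and a shift of the radial momentum. Every such system is superintegrable. We then classify the maximally superintegrable cases in which $V$ is a polynomial of any degree $N\ge3$ in $\bq\cdot\bp$, with arbitrary analytic radial coefficients. The dimension and the order of the integrals are unrestricted. Up to gauge there are exactly two families: the generalized Zernike systems, on Euclidean space or on a rational cone, and a new exceptional system of order four. The latter is the only real Hamiltonian in this class of order higher than two which has Bertrand's property. Both families are shown to admit superintegrable quantizations in the plane.
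\end{abstract}

\noindent MSC: 37J35, 70H06, 70F17, 14H30

\noindent Keywords: Bertrand's theorem; Superintegrable systems; Zernike system; Momentum-dependent potentials; Poisson coalgebras; Monodromy

\tableofcontents

\section{Introduction}

Bertrand's theorem~\cite{Bertrand} singles out the oscillator and the Kepler--Coulomb system as the only central potentials whose bounded trajectories are all closed. It has been extended to spherically symmetric curved spaces~\cite{Perlick,ZKF}, where the resulting systems are maximally superintegrable~\cite{BEHR}. Separable systems were considered in~\cite{OP}, and a kinetic energy of power type in~\cite{FS}. In these extensions the potential depends only on the position, and the admissible systems form a short list. At the other extreme, closed orbits are abundant if the potential may depend on the energy and the angular momentum~\cite{EL}.

Momentum-dependent potentials entered this subject through the classical Zernike system~\cite{PWY,Fordy}. Blasco, Gutierrez-Sagredo and Herranz~\cite{BGH} discovered that its generalization
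\begin{equation}\label{HN}
\cH_N=\bp^2+\sum_{n=1}^N\gamma_n(\bq\cdot\bp)^n
\end{equation}
is superintegrable in the plane for every $N$. A short proof, valid for any analytic function of $\bq\cdot\bp$ and with an extension to higher dimensions, was given in~\cite{GGK}. The quantum system was solved for $N\le5$ in~\cite{CHLMB}. These results show that Bertrand's list is far from complete once the momenta are admitted. They do not tell which other systems belong to it. Moreover, the bounded trajectories found in~\cite{BGH} for $N\geq 3$ are complex, so that the existence of real higher-order systems with closed orbits was left undecided.

In this paper we consider the whole class of \emph{central Hamiltonians}
\begin{equation}\label{H}
\cH=\bp^2+V(r,\bq\cdot\bp),\qquad \bq,\bp\in\mathbb R^d,\quad d\ge2 .
\end{equation}
These are exactly the Hamiltonians with Poisson $\mathfrak{sl}(2,\mathbb R)$-coalgebra symmetry which obey Kepler's law of areas in its usual form. The symmetry leaves them one integral short of maximal superintegrability~\cite{BH}, and our aim is to determine when that integral exists. Let $L$ be the angular momentum and $D=\bq\cdot\bp$. We obtain three results.

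First, for smooth real $V$, the Hamiltonians with closed trajectories near a stable circular orbit are given, up to a shift of $D$, by
\begin{equation}\label{intro}
\cH=F(w)+\frac{L^2-w^2}{r^2},\qquad \frac1{r^2}=\frac{\Imm F(w)}{\Imm w^2},\qquad D=\nu\Imm w ,
\end{equation}
where $F$ is a holomorphic function and $\nu$ is rational (Theorem~\ref{T1}). The first formula is that of the generalized Zernike Hamiltonian, evaluated at a complex argument. In this sense the Zernike family is the universal model for Bertrand's problem.

Second, if $V$ is a polynomial of degree $N\ge3$ in $D$ with analytic coefficients in $r$, then $\cH$ is maximally superintegrable if and only if it is equivalent, up to gauge and an additive constant, to one of
\begin{align}
\cH_{\rm Z}&=\frac{L^2}{r^2}+\frac{D^2}{\nu^2r^2}+\sum_{n=1}^N\gamma_nD^n, \label{HZ}\\
\cH_{\rm Q}&=\frac{L^2}{r^2}+\frac1\alpha\left(\frac1{r^2}-\kappa-\frac{\alpha}{\nu^2}\,D^2\right)^2+\frac\beta\nu\, D ,\label{HQ}
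\end{align}
with $\nu$ rational (Theorem~\ref{T2}). For $\nu=1$, (\ref{HZ}) is (\ref{HN}). To our knowledge the system (\ref{HQ}) is new. It comes from the isomorphism between the root systems $D_3$ and $A_3$, that is, from Euler's solution of the quartic equation.

Third, (\ref{HQ}) is the only real system of this kind with closed trajectories near a stable circular orbit (Theorem~\ref{T3}). Hence a real central Hamiltonian with Bertrand's property, analytic and polynomial in the momenta, has order two or four.

The paper is organized as follows. Section~\ref{s2} contains the radial reduction and reviews the Zernike family. Bertrand's problem is solved in Section~\ref{s3}. The quartic system is integrated in Section~\ref{s4}, and the classification is proved in Section~\ref{s5}. Section~\ref{s6} deals with quantization, and some open problems close the paper.

\section{Central Hamiltonians and the Zernike family revisited}\label{s2}

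\subsection{Coalgebra symmetry and radial reduction}

The functions $J_-=\bq^2$, $J_+=\bp^2$ and $J_3=D$ span $\mathfrak{sl}(2,\mathbb R)$, with Casimir $L^2=J_-J_+-J_3^2$. For any Hamiltonian $\cH(J_-,J_+,J_3)$ the motion takes place in the plane spanned by $\bq$ and $\bp$, and
$\bq\wedge\dot\bq=2\,(\partial\cH/\partial J_+)\,\bq\wedge\bp$.
Thus the law of areas $\bq\wedge\dot\bq=2\,\bq\wedge\bp$ holds precisely for the class (\ref{H}), and then the acceleration is radial.

Let $(r,\phi)$ be polar coordinates in the plane of motion, so that $L=p_\phi$ and $D=rp_r$. We put $u=1/r^2$ and write
\begin{equation}\label{B}
\cH=uL^2+B(u,D),\qquad B=uD^2+V .
\end{equation}
Since $\{u,D\}=-2u$, in the new time $\dd\tau=2u\,\dd t$ Hamilton's equations read
\begin{equation}\label{eom}
u'=-B_D,\qquad D'=L^2+B_u,\qquad \phi'=L .
\end{equation}
Hence the radial motion is the flow of
$$h_\lambda=\lambda u+B(u,D),\qquad \lambda=L^2,$$
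for the standard area form of the $(u,D)$-plane. A \emph{gauge transformation} is a canonical map $\bp\mapsto\bp-u\,g(u)\,\bq$. It fixes $L$ and replaces $D$ by $D-g(u)$.

Note that (\ref{B}) also covers spherically symmetric curved spaces, with $r$ the areal radius. More generally, any Hamiltonian $\mathcal U(r,p_r)L^2+B(r,p_r)$ with $\mathcal U>0$ and $\dd\,\mathcal U\neq0$ takes the form (\ref{B}) after a local canonical change of the radial variables.

Suppose that $B$ is polynomial in $D$, with complex-valued analytic coefficients for $r$ in an open interval $I\subset(0,\infty)$. We call $\cH$ \emph{maximally superintegrable} if it has $2d-1$ functionally independent integrals which are polynomial in the momenta, with smooth coefficients on the shell $|\bq|\in I$.

\begin{proposition}\label{P1}
For any $d\ge2$, $\cH$ is maximally superintegrable if and only if the planar system has a non-zero integral $\re^{\ri m\phi}k(u,D,L)$, where $m\ne0$ is an integer and $k$ is polynomial in $D$ and $L$.
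\end{proposition}

\begin{proof}
The Hamiltonian vector fields of $\cH$ and $L^2$ are generically independent. So if there are $2d-1$ independent integrals, one of them does not commute with $L^2$. The flow of $L^2$ rotates $(\bq,\bp)$ in its own plane. Therefore the restriction of this integral to some plane depends on $\phi$, and one of its Fourier components has the required form.

Conversely, we may assume $m>0$ by applying $(\phi,L)\mapsto(-\phi,-L)$. On an oriented plane with orthonormal basis $\mathbf e_1,\mathbf e_2$ we have
$$\mathbf z:=(L+\ri D)\,\bq/r-\ri r\bp=L\re^{\ri\phi}(\mathbf e_1-\ri\mathbf e_2).$$
Hence $z_1^mk$ is conserved for both signs of $L=\pm\sqrt{L^2}$. Writing it as $\cI_0+L\cI_1$, we get two integrals $\cI_0,\cI_1$ which are polynomial in the momenta, and one of them does not commute with $L^2$. This one is independent of $\cH$ and of the $2d-3$ independent components of $\bq\wedge\bp$, all of which commute with $L^2$. Finally, $\cH$ is independent of those components, since they commute with $D$ and $\cH$ does not.
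\end{proof}

\subsection{The generalized Zernike system}

From now on we write
\begin{equation}\label{eta}
\eta=\ri D/\nu .
\end{equation}
With $F(w)=\sum_n\gamma_n(-\ri\nu w)^n$, the Hamiltonian (\ref{HZ}) becomes
\begin{equation}\label{HZ2}
\cH_{\rm Z}=F(\eta)+u\,(L^2-\eta^2).
\end{equation}
It is the system (\ref{HN}) placed on the cone $\nu^2\dd r^2+r^2\dd\phi^2$. The next statement is essentially known.

\begin{proposition}[\cite{BGH,GGK} for $\nu=1$]\label{P2}
The functions
\begin{equation}\label{KZ}
\cK_\pm=\re^{\pm2\ri\phi/\nu}\,(L\mp\eta)\,\frac{\cH_{\rm Z}-F(\mp L)}{L\pm\eta}
\end{equation}
are conserved and polynomial in the momenta. For rational $\nu$, $\cH_{\rm Z}$ is maximally superintegrable.
\end{proposition}

\begin{proof}
By (\ref{eom}), $\eta'=\ri(L^2-\eta^2)/\nu$, so $\re^{2\ri\phi/\nu}(L-\eta)/(L+\eta)$ is conserved. By (\ref{HZ2}), $L\pm\eta$ divides $\cH_{\rm Z}-F(\mp L)$. If $2/\nu=m/l$ with $m,l$ positive integers, Proposition~\ref{P1} applies to $\cK_+^{\,l}$.
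\end{proof}

\section{Bertrand's theorem for momentum-dependent potentials}\label{s3}

In this section $B$ is real and $C^\infty$. A \emph{stable circular orbit} is a critical point $(u_0,D_0)$ of $h_{\lambda_0}$, with $\lambda_0=L_0^2$ and $L_0>0$, at which the Hessian of $B$ is definite. We say that $\cH$ has \emph{Bertrand's property} at this orbit if all trajectories in a neighbourhood of it in phase space are periodic. Since the motion is planar, we may take $d=2$.

\subsection{The general solution}

Let $F$ be holomorphic near $L_0>0$ and real on the real axis, and put $f(\lambda)=F(\sqrt\lambda)$. We call $F$ \emph{admissible} if $f'(\lambda_0)>0$ and $f''(\lambda_0)\ne0$. Denoting divided differences by square brackets, we define for complex $w$ near $L_0$
\begin{equation}\label{UW}
U(w)=f[w^2,\bar w^2]=\frac{\Imm F(w)}{\Imm w^2},\qquad W(w)=F(w)-U(w)\,w^2 .
\end{equation}
Both functions are real, real-analytic and invariant under $w\mapsto\bar w$. We can now state the first main result.

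\begin{theorem}\label{T1}
(i) Let $F$ be admissible, let $\nu>0$ be rational, and let $g(u,b)$ be a smooth real function near $(U(L_0),W(L_0))$. Then
\begin{equation}\label{map}
u=U(w),\qquad D=\nu\Imm w+g\bigl(U(w),W(w)\bigr)
\end{equation}
is a change of variables near $w=L_0$, and
\begin{equation}\label{model}
\cH=uL^2+W(w)=F(w)+u\,(L^2-w^2)
\end{equation}
is a central Hamiltonian with Bertrand's property. Its circular orbits are $w=L$ and have energy $F(L)$. The angle swept in one radial period is $\pi\nu$. The function
\begin{equation}\label{K}
\cK=\bigl|f[w^2,\bar w^2,L^2]\bigr|^{1/2}(w-L)(\bar w+L)\,\re^{2\ri(\phi+\chi)/\nu},\qquad \chi=L\int_{U(L_0)}^u g_b(s,\cH-sL^2)\,\dd s,
\end{equation}
is conserved. A power of it is smooth and single-valued, so $\cH$ is superintegrable.

\noindent
(ii) Conversely, every smooth central Hamiltonian with Bertrand's property at a stable circular orbit has this form near that orbit. In particular, the energy of its circular orbits is an analytic function of $L$.

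\noindent
(iii) If $B$ is even in $D$ and $D_0=0$, one can take $g=0$. Such a system is analytic near the orbit and is determined there by the pair $(F,\nu)$.
\end{theorem}

\begin{proof}
(i) At $w=L_0$ the derivatives of $U$ and $W$ with respect to $\Imm w$ vanish, while $\partial U/\partial\Ree w=2L_0f''(\lambda_0)\neq0$. So (\ref{map}) has non-zero Jacobian. Newton's interpolation formula for $f$ with nodes $w^2,\bar w^2$ gives
\begin{equation}\label{newton}
\cH-F(L)=-f[w^2,\bar w^2,L^2]\;|w^2-L^2|^2 .
\end{equation}
The divided difference is close to $f''(\lambda_0)/2\ne0$. Thus $h_\lambda$ has a non-degenerate extremum at $w=L$, and the nearby radial orbits wind once around this point.

For $\Imm w\ne0$ we have $F'(w)-2uw=2w(w^2-\bar w^2)f[w^2,w^2,\bar w^2]\ne0$. There we can use $u$ and $b=B$ as local coordinates, and the equation $F(w)-uw^2=b$ gives $w_b=1/(F'(w)-2uw)$. Along an orbit of energy $E$ we have $F(w)-uw^2=E-uL^2$, whence
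$$w_b\,u'=\frac{w'}{w^2-L^2}.$$
By (\ref{eom}), $D_b\,u'=-1$, and by (\ref{map}), $D_b=\nu\Imm w_b+g_b$. Therefore
$$
\phi'=-LD_b\,u'=-\frac\nu2\left(\arg\frac{w-L}{w+L}\right)'-\chi' .
$$
By continuity this holds on the whole orbit, so the argument of $\cK$ is conserved. Its modulus is conserved by (\ref{newton}). Since $\chi$ is single-valued, $\phi$ advances by $\pi\nu$ in one radial period, and the trajectory is closed.

\smallskip
(ii) Let $\epsilon=\pm1$ be the sign of the Hessian of $B$. For $\lambda$ near $\lambda_0$, let $f(\lambda)$ be the critical value of $h_\lambda$, and put $F(L)=f(L^2)$. The function $f$ is smooth. Its derivative is the $u$-coordinate of the critical point, so $f'>0$, and $f''=-B_{DD}/\det\operatorname{Hess}B\ne0$.

For $\epsilon(E-f(\lambda))$ small and positive, the curve $h_\lambda=E$ bounds a small convex region $\Omega(\lambda,E)$. Let $T$ be its period in the time $\tau$. The angle $\sqrt\lambda\,T$ is continuous in $(\lambda,E)$ and takes values in $2\pi\mathbb Q$, so it is constant. Thus
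\begin{equation}\label{period}
T=\pi\nu/\sqrt\lambda,\qquad \nu\in\mathbb Q,\quad\nu>0 .
\end{equation}

\emph{Step 1: a transport equation.} For complex $z$ outside the range of $u$ on $\Omega$, define
$$
\Psi(\lambda,E;z)=\epsilon\iint_{\Omega(\lambda,E)}\frac{\dd u\,\dd D}{u-z}.
$$
The coarea formula gives $\Psi_E=\oint \dd\tau/(u-z)$ and $\Psi_\lambda=-\oint u\,\dd\tau/(u-z)$. Hence
\begin{equation}\label{transport}
\Psi_\lambda+z\Psi_E=-T=-\pi\nu/\sqrt\lambda .
\end{equation}
Let $z$ be real with $|z|$ large. The line of slope $z$ through $(\lambda_0,E)$ stays in the domain of $\Psi$ until it meets the graph of $f$, at a point with abscissa $\lambda_*$ close to $\lambda_0$. There $\Psi$ vanishes. Integrating (\ref{transport}) along this segment gives $\Psi(\lambda_0,E;z)=2\pi\nu(\sqrt{\lambda_*}-L_0)$. Consequently the function
$$y(z):=L_0+\frac{\Psi(\lambda_0,E;z)}{2\pi\nu}$$
equals $\sqrt{\lambda_*}$, and so it satisfies
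\begin{equation}\label{key}
F\bigl(y(z)\bigr)-z\,y(z)^2=E-zL_0^2\qquad\text{for real $z$ with $|z|$ large.}
\end{equation}

\emph{Step 2: analyticity of $F$.} Fix $E$. The function $y$ is holomorphic in $1/z$ near $0$, and
$$y=L_0-\frac{\epsilon\operatorname{Area}(\Omega)}{2\pi\nu z}+O(z^{-2}).$$
So $1/z$ is a holomorphic function of $y$ with a simple zero at $L_0$, real for real $y$. By (\ref{key}), $F(y)=E+z\,(y^2-L_0^2)$ extends holomorphically to a disc $\Delta$ centred at $L_0$. Thus $F$ is admissible.

\emph{Step 3: the jump across the cut.} By the Morse lemma with a parameter there are smooth coordinates $(u,x)$ in which $B=B_0(u)+\epsilon x^2$ and $\partial D/\partial x>0$. The two solutions of $B(u,D)=b$ are
$$D_\pm=D(u,\pm x),\qquad x=\sqrt{\epsilon(b-B_0(u))}.$$
Let $[u_-,u_+]$ be the range of $u$ on $\Omega(\lambda_0,E)$. Let $\delta(u)$ be $D_+-D_-$ evaluated at $b=E-\lambda_0u$, extended by zero outside this interval. Then
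$$
y(z)=L_0+\frac{\epsilon}{2\pi\nu}\int_{u_-}^{u_+}\frac{\delta(u)}{u-z}\,\dd u .
$$
The function $\delta$ is H\"older continuous with exponent $1/2$, uniformly in $E$. By the Plemelj--Privalov theorem~\cite{Mus}, $y$ has continuous boundary values on the cut, and by scaling $\sup_z|y(z)-L_0|\le C\sqrt{u_+-u_-}$ with $C$ independent of $E$.

For small orbits the values of $y$ therefore lie in a compact subset of $\Delta$. By analytic continuation, (\ref{key}) then holds on $\mathbb C\setminus[u_-,u_+]$ and for the boundary values. For $u_-<u<u_+$ put $w=y(u+\ri0)$. Equation (\ref{key}) and Plemelj's formula give
\begin{equation}\label{jump}
F(w)-uw^2=b,\qquad 2\nu\Imm w=\epsilon\,(D_+-D_-)\neq0 .
\end{equation}
The first equation says that $u=U(w)$ and $b=W(w)$.

The mean $(D_++D_-)/2$ is smooth and even in $x$. By Whitney's theorem~\cite{Whitney} it is a smooth function $g(u,b)$. By (\ref{jump}), the points $(u,D_\pm)$ are the images of $w$ and $\bar w$ under (\ref{map}), in some order, and $B=W(w)$ at both of them. Every point near $(u_0,D_0)$ with $x\ne0$ is obtained in this way, with $w$ near $L_0$. By continuity (\ref{model}) holds in a whole neighbourhood.

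\smallskip
(iii) In this case $D_++D_-=0$.
\end{proof}

The function $g$ plays the role of the arbitrary odd function in Zoll's surfaces of revolution~\cite{Besse}: it displaces the two sheets $D_\pm$ without changing their distance.

\subsection{Examples and real forms of the Zernike systems}

Table~\ref{tab} lists some solutions with $g=0$. The first two rows contain the classical Bertrand systems on the spaces of constant curvature $\kappa$.

\begin{table}[h]
\centering
\caption{\small Some Hamiltonians $\cH=uL^2+B$ obtained from Theorem~\ref{T1} with $g=0$.}\label{tab}
\medskip
\begin{tabular}{llll}
\hline\\[-9pt]
System & $F(w)$ & $\nu$ & $B(u,D)$\\[2pt]
\hline\\[-9pt]
Higgs oscillator & $2\omega w+\kappa w^2$ & $1$ & $(u-\kappa)D^2+\omega^2/(u-\kappa)$\\[3pt]
Curved Kepler--Coulomb & $\kappa w^2-k^2/(4w^2)$ & $2$ & $(u-\kappa)D^2-k\sqrt{u-\kappa}$\\[3pt]
Quartic, $\beta=0$ & $\kappa w^2-\alpha w^4/4$ & any & $(u-\kappa-\alpha D^2/\nu^2)^2/\alpha$\\[3pt]
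\hline
\end{tabular}
\end{table}

Formulas (\ref{HZ2}) and (\ref{model}) differ only in that $\eta$ is replaced by $w$. The polynomial $F$ attached to (\ref{HN}) is real when $\gamma_n$ is imaginary for odd $n$ and real for even $n$, which is the choice made in~\cite{BGH}. Wherever this $F$ is admissible, Theorem~\ref{T1} provides a real counterpart of $\cH_N$ with closed real trajectories. For instance, $F=2\omega w+\gamma w^3$ and $\nu=1$ give
$$
B=\frac{(s^2+D^2)\bigl(2\omega-\gamma(s^2+D^2)\bigr)}{2s},\qquad\text{where}\quad 2us=2\omega+\gamma(3s^2-D^2).
$$
This deformation of the oscillator is algebraic in the momenta. Theorem~\ref{T3} will show that no real cubic polynomial can take its place.

\section{An exceptional quartic system and its constants of the motion}\label{s4}

For the Hamiltonian (\ref{HQ}), with $\alpha\ne0$, let us set
\begin{equation}\label{FQ}
\xi=\frac D\nu,\qquad X=u-\kappa-\alpha\xi^2,\qquad F(w)=\kappa w^2-\frac\alpha4w^4-\frac{\beta^2}{4\alpha w^2},
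\end{equation}
so that $\cH_{\rm Q}=uL^2+X^2/\alpha+\beta\xi$.

\begin{proposition}\label{P3}
(i) The functions
\begin{equation}\label{KQ}
\cK_\pm=\re^{\pm2\ri\phi/\nu}\Bigl(L(2X+\alpha L^2)\mp\ri\,(2\alpha L^2\xi+\beta)\Bigr),
\end{equation}
which are cubic in the momenta, are conserved and satisfy $\cK_+\cK_-=4\alpha L^2\bigl(\cH_{\rm Q}-F(L)\bigr)$. For rational $\nu$, $\cH_{\rm Q}$ is maximally superintegrable.

\noindent
(ii) For real parameters, the trajectories with $L\ne0$ are
\begin{equation}\label{orbit}
\frac1{r^2}=\kappa-\frac{\alpha L^2}2+\frac{\varrho\cos\theta}{2L}+\frac{(\varrho\sin\theta-\beta)^2}{4\alpha L^4},\qquad\theta=\frac{2(\phi-\phi_0)}\nu ,
\end{equation}
with constants $\varrho$ and $\phi_0$. For rational $\nu$ the bounded ones are closed. The circular orbits correspond to $\varrho=0$ and are stable. They exist unless $\alpha>0$, $\beta=0$ and $\kappa\le0$.
\end{proposition}

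\begin{proof}
From (\ref{eom}) we get $\nu\xi'=L^2+2X/\alpha$ and $\nu u'=4X\xi-\beta$. Hence $\nu X'=-(2\alpha L^2\xi+\beta)$. So $A_1=L(2X+\alpha L^2)$ and $A_2=2\alpha L^2\xi+\beta$ satisfy
$$A_1'=-2LA_2/\nu,\qquad A_2'=2LA_1/\nu .$$
This proves that $\cK_\pm$ are conserved. Expanding $A_1^2+A_2^2$ gives their product, and Proposition~\ref{P1} applies to a power of $\cK_+$.

Writing $A_1=\varrho\cos\theta$ and $A_2=\varrho\sin\theta$ in $u=\kappa+X+\alpha\xi^2$ gives (\ref{orbit}). At $\varrho=0$ one finds $\det\operatorname{Hess}B=4L^2/\nu^2>0$. A circular orbit exists whenever the right-hand side of (\ref{orbit}) is positive at $\varrho=0$.
\end{proof}

For $\nu=2$, the real and imaginary parts of $\cK_+$ form a Runge--Lenz vector.

The symmetry algebras of the two families can be written at once. Put $\Phi(\cH,L)=\cK_+\cK_-$ and take the bracket of this identity with $\cK_+$. We obtain
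$$
\{\cK_\pm,L\}=\pm\frac{2\ri}\nu\,\cK_\pm,\qquad\{\cK_+,\cK_-\}=\frac{2\ri}\nu\,\frac{\partial\Phi}{\partial L}.
$$
For $\cH_{\rm Q}$ this algebra has order five. For $\cH_{\rm Z}$ we have $\Phi=(\cH-F(L))(\cH-F(-L))$, and the order is $2N-1$, as anticipated in~\cite{BGH}.

\section{Classification of the higher-order Hamiltonians}\label{s5}

We now consider
\begin{equation}\label{poly}
\cH=\bp^2+\sum_{n=0}^Nv_n(r)\,(\bq\cdot\bp)^n,\qquad N\ge3,\quad v_N\not\equiv0,
\end{equation}
where the $v_n$ are complex-valued analytic functions on an open interval $I\subset(0,\infty)$. For $N=2$, Bertrand's problem is the one treated in~\cite{Perlick,ZKF}.

Both superintegrability and Bertrand's property will lead to the same algebraic question. A plane curve is cut by a moving line, and the difference of two roots of $B(u,D)=b$ is expressed through the intersection points. We answer this question first.

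\subsection{Monodromy of line sections}

Take a finite family of distinct irreducible algebraic curves in the complex $(\lambda,E)$-plane, none of which is a line $\lambda={\rm const}$. Let $\Sigma$ be the finite set formed by the singular points of their union and by its points with $\lambda=0$. For fixed $u$, let $\ell_b$ be the line $E=u\lambda+b$. We call $u$ \emph{generic} if the following conditions hold.
\begin{itemize}
\item[(G1)] The common point at infinity of the lines $\ell_b$ lies on none of the curves.
\item[(G2)] Each $\ell_b$ meets the union transversally and outside $\Sigma$, except at one point at most. Such a point is either a simple tangency outside $\Sigma$, or a point of $\Sigma$ at which $\ell_b$ is tangent to no branch.
\item[(G3)] For each curve $\Gamma$ of degree $n\ge2$, some $\ell_b$ is tangent to $\Gamma$, and the monodromy in $b$ induces the full symmetric group $S_n$ on $\Gamma\cap\ell_b$.
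\end{itemize}
All but finitely many $u$ are generic. Indeed, there are only finitely many bitangents, inflectional tangents, tangents through points of $\Sigma$ and lines joining two such points. The slope of the tangent to a curve of degree $n\geq2$ is a non-constant rational function on it. The last part of (G3) is the theorem of Pirola and Schlesinger~\cite[Theorem~1.1]{PS}: the projection of an irreducible complex plane curve of degree $n\geq 2$ from a point has the full symmetric group as monodromy, for all but finitely many points of $\mathbb P^2$.

Fix a generic $u$ and a curve $\Gamma$ of degree $n$ in the family. Let $\lambda_1(b),\dots,\lambda_n(b)$ be the abscissas of the points of $\Gamma\cap\ell_b$, and let $y_i=\sqrt{\lambda_i}$. We regard them as germs at a base point. By (G1), all their branches are locally bounded and are $O(|b|^{1/2})$ at infinity. For $c\in\mathbb R^n$ we write
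$$y_c=c_1y_1+\dots+c_ny_n .$$
Analytic continuation in $b$ acts on $c$ through a group $G$ of signed permutations.

By (G2), a simple loop around a value of $b$ at which $\ell_b$ is tangent to $\Gamma$ acts as the reflection
$$c\mapsto c-\langle c,\rho\rangle\rho,\qquad \rho=e_i\pm e_j ,$$
and it acts trivially on the functions attached to the other curves. We call it a \emph{tangent loop}. Let $R$ be the set of all vectors $\pm e_i\pm e_j$, $i\neq j$, whose reflections belong to $G$.

\begin{proposition}\label{P4}
Let $n\geq2$. The map $c\mapsto y_c$ is injective on $\spn R$. For a suitable choice of the signs of the $y_i$, one of the following holds.
\begin{itemize}
\item[{\rm(A)}] $R=\{e_i-e_j\}$, and $G=S_n$ if $n\ge3$.
\item[{\rm(D)}] $R=\{\pm e_i\pm e_j\}$, and $G$ is either the group of signed permutations with an even number of sign changes or the group of all signed permutations.
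\end{itemize}
\end{proposition}

\begin{proof}
If $y_c=0$ and $\langle c,\rho\rangle\ne0$ for some $\rho\in R$, the reflection gives $y_\rho=0$. Then $\lambda_i=\lambda_j$, which is false. So the kernel of $c\mapsto y_c$ is orthogonal to $R$, and injectivity follows.

The set $R$ is non-empty and $G$-stable, and $G$ maps onto $S_n$. Hence every pair $\{i,j\}$ supports the same number of vectors of $R$, either two or four. If this number is four we get (D).

If it is two, choose the signs so that $e_1-e_j\in R$ for all $j\neq1$. By reflecting these vectors we find $R=\{e_i-e_j\}$. A signed permutation preserving this set lies in $\pm S_n$. Now $G$ is generated by simple loops around finite values of $b$. For $n\ge3$, every line $\ell_b$ meets $\Gamma$ transversally at some point outside $\Sigma$. This follows from (G2), because any point of $\Gamma$ has multiplicity less than $n$. So each generator fixes some $e_i$. No element of $-S_n$ does so, and therefore $G=S_n$.
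\end{proof}

\begin{proposition}\label{P5}
Let $n\geq2$ and let $P$ be a polynomial of degree $N\ge3$. Suppose that two branches $\eta_\pm(b)$ of the solution of $P(\eta)=b$ satisfy
\begin{equation}\label{diff}
\eta_+-\eta_-=y_\rho\qquad\text{for some }\rho\in R .
\end{equation}
Then there is a constant $g$ such that one of the following holds.
\begin{itemize}
\item[{\rm(Z)}] $P(\eta+g)=F(\eta)-u\eta^2$, where $F$ is a polynomial and $\Gamma=\{(y^2,F(y)):y\in\mathbb C\}$.
\item[{\rm(Q)}] $P(\eta+g)=\dfrac1\alpha(u-\kappa+\alpha\eta^2)^2-\ri\beta\eta+E_0$, and $\Gamma$ is the curve $E=E_0+\kappa\lambda-\dfrac{\alpha\lambda^2}4-\dfrac{\beta^2}{4\alpha\lambda}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\zeta=\re^{2\pi\ri/N}$. At infinity the $N$ branches are $\eta_j=C\zeta^jb^{1/N}+O(1)$ with $C\ne0$, and a large loop permutes them cyclically.

\emph{Step 1: the roots form an orbit of $G$.} Join two branches by an edge if they form a continuation of the pair $\{\eta_+,\eta_-\}$. The monodromy permutes the connected components of this graph. So each component is an orbit of a non-trivial subgroup of the cyclic group at infinity. In the mean of the branches over a component, the terms in $b^{1/N}$ cancel. This mean is therefore an algebraic function all of whose branches are bounded, that is, a constant $g$.

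By (\ref{diff}), the difference of two branches in one component belongs to the image of $\spn R$. Averaging, we get $\eta_+-g=y_c$ with $c\in\spn R$. By injectivity, the orbit $Gc$ has exactly $N$ elements, and $\rho$ is the difference of two of them.

\emph{Step 2: a bound on $N$.} Let $\sigma\in G$ be the action of the large loop. The coefficient of $b^{1/N}$ is a non-zero linear form on $\spn Gc$, which $\sigma$ multiplies by $\zeta$. So $\zeta$ is an eigenvalue of $\sigma$. Hence $\sigma$ has a cycle, of length $j\le n$, such that $\zeta^j$ is the product of the signs along it. It follows that $N\le2n$, and that $N\le n$ if $G=S_n$. Moreover, if $N=2n$, then $\sigma$ has an odd number of sign changes.

\emph{Step 3: the possible orbits.} In case (A) we must have $n\geq3$, since for $n=2$ the orbit has only two elements. An orbit of $S_n$ with more than one and at most $n$ elements consists of vectors with $n-1$ equal coordinates. Thus $c=t\,(e_i-\frac1n\sum_je_j)$, and the condition on $\rho$ gives $t=\pm1$. The function $\sum_jy_j$ is entire and $O(|b|^{1/2})$, so it is constant. After changing $g$ we have $\eta_+-g=\pm y_i$.

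In case (D), let $k$ be the number of non-zero coordinates of $c$.
\begin{itemize}
\item If $k=1$, the condition on $\rho$ gives again $\eta_+-g=\pm y_i$.
\item If $1<k<n$, then $N\ge2^k\binom nk\ge4n$, which is impossible.
\item If $k=n\ge3$, all the $|c_i|$ are equal, for otherwise $N\ge n2^{n-1}>2n$. Then $N=2^{n-1}$ or $N=2^n$, according to the two possibilities for $G$. The bound $N\leq2n$ leaves $(n,N)=(3,4)$ and $(4,8)$. In the second case $N=2n$ while $G$ has only even numbers of sign changes, contrary to Step~2.
\item If $k=n=2$, Step~2 gives $N=4$, so $G$ is the group of all signed permutations. An orbit of four elements then requires $|c_1|=|c_2|$.
\end{itemize}

\emph{Step 4: the normal forms.} If $y:=\eta_+-g=\pm y_i$, the point $(y^2,P(y+g)+uy^2)$ lies on $\Gamma$. This is (Z).

In the two remaining cases $N=4$, and the condition on $\rho$ gives $|c_i|=1/2$. The roots of $P(\eta+g)=b$ are $\frac12(\pm y_1\pm y_2\pm y_3)$ with a fixed product of signs, where $y_3=0$ if $n=2$. Their sum is zero, and two of them add up to $y_1$. Hence
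$$
P(\eta+g)-b=\alpha\eta^4+a_2\eta^2+a_1\eta+a_0-b=\alpha\,(\eta^2-y_1\eta+\theta_1)(\eta^2+y_1\eta+\theta_2).
$$
Comparing coefficients,
$$\theta_1+\theta_2=\lambda_1+a_2/\alpha,\qquad \theta_1-\theta_2=a_1/(\alpha y_1),\qquad \theta_1\theta_2=(a_0-b)/\alpha .$$
Eliminating $\theta_1$ and $\theta_2$, we find that on $\Gamma$
$$
E=b+u\lambda_1=a_0-\frac{a_2^2}{4\alpha}+\Bigl(u-\frac{a_2}2\Bigr)\lambda_1-\frac{\alpha\lambda_1^2}4+\frac{a_1^2}{4\alpha\lambda_1}.
$$
This is (Q), with $\kappa=u-a_2/2$, $\beta=\ri a_1$ and $E_0=a_0-a_2^2/(4\alpha)$.
\end{proof}

We call two Hamiltonians \emph{equivalent} if they differ by an additive constant and by a gauge transformation with analytic, possibly complex, $g(u)$.

\begin{corollary}\label{C1}
For the Hamiltonian (\ref{poly}), fix $\nu>0$ and put $P(u,\eta)=B(u,-\ri\nu\eta)$. Suppose that (\ref{diff}) holds, with the same curve $\Gamma$, for uncountably many real values of $u$. Then $\cH$ is equivalent to $\cH_{\rm Z}$ or to $\cH_{\rm Q}$.
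\end{corollary}

\begin{proof}
Discard the non-generic values of $u$ and the zeros of $v_N$. In (Z), the curve $\Gamma$ determines $F$ up to $y\mapsto-y$. In (Q), it determines $\alpha$, $\kappa$, $\beta^2$ and $E_0$. So one and the same normal form holds for uncountably many $u$, with only $g$ depending on $u$.

By analyticity the leading coefficient of $P$ is constant. The coefficient of $\eta^{N-1}$ then shows that $g(u)$ is the restriction of a function analytic for all $r\in I$. By analyticity again, the normal form holds for all $r\in I$. With (\ref{eta}), the two forms are (\ref{HZ2}) and (\ref{HQ}).
\end{proof}

\subsection{Maximally superintegrable systems}

\begin{theorem}\label{T2}
In any dimension $d\ge2$, the Hamiltonian (\ref{poly}) is maximally superintegrable if and only if it is equivalent, for some rational $\nu>0$, to the generalized Zernike Hamiltonian $\cH_{\rm Z}$ (\ref{HZ}) or to the quartic Hamiltonian $\cH_{\rm Q}$ (\ref{HQ}).
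\end{theorem}

\begin{proof}
Sufficiency is contained in Propositions~\ref{P2} and~\ref{P3}. For necessity, let $\re^{\ri m\phi}k$ be the integral given by Proposition~\ref{P1}. By (\ref{eom}),
\begin{equation}\label{det}
B_D\,k_u=(L^2+B_u)\,k_D+\ri mL\,k .
\end{equation}
We work on a subinterval where $v_N\ne0$ and $k\ne0$. Euclidean division by the polynomial $B_D$ turns (\ref{det}) into a linear system of differential equations, with analytic coefficients, for the coefficients of $k$. So these are analytic.

Choose a small complex polydisc in $(u,b)$, centred at a point with real $u$, on which a solution $D(u,b)$ of $B(u,D)=b$ is holomorphic and
$$k=k_0(u,b)\prod_j\bigl(L-Y_j(u,b)\bigr)^{n_j}.$$
Here $k_0\ne0$, and the $Y_j$ are distinct holomorphic functions. For fixed $u$ they are algebraic in $b$. In these variables (\ref{det}) becomes
$$
(\partial_u-L^2\partial_b)\log k_0-\sum_jn_j\,\frac{\partial_uY_j-L^2\partial_bY_j}{L-Y_j}=\ri mL\,D_b .
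$$
The residues at $L=Y_j$ must vanish. After this, we compare the coefficients of the first power of $L$. We obtain
\begin{equation}\label{hopf}
\partial_uY_j=Y_j^2\,\partial_bY_j,\qquad \sum_jn_j\,\partial_bY_j=\ri m\,D_b .
\end{equation}
The first relation is the Hopf equation obeyed by the intersection points of a curve with a moving line, familiar from the converse of Abel's theorem~\cite{Griffiths}. It says that the Jacobian of $Y_j$ and $b+uY_j^2$ vanishes.

We ignore the $Y_j$ which do not depend on $b$. For the others, on a smaller polydisc, $b+uY_j^2=F_j(Y_j)$ with $F_j$ independent of $u$. Fixing $u$ shows that $F_j$ is algebraic. So the point $(Y_j^2,\,b+uY_j^2)$ moves on an irreducible algebraic curve which does not depend on $u$ and is not a line $\lambda={\rm const}$. These curves form a finite family. For each generic real $u$ in the polydisc, the second relation in (\ref{hopf}) gives
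\begin{equation}\label{sum}
\ri m\,D(b)={\rm const}+\sum_\Gamma y_{c(\Gamma)},\qquad c(\Gamma)\in\mathbb Z^{\deg\Gamma},
\end{equation}
where each term is formed with the functions $y_i$ of its own curve.

Suppose that each $c(\Gamma)$ is fixed by all the tangent loops of $\Gamma$. For $\deg\Gamma\geq 2$, the vectors $\pm\rho$ of these loops form a $G$-stable set, and by (G3) every pair $\{i,j\}$ supports one of them. So their orthogonal complement is $G$-stable and has dimension at most one. Hence any loop changes each term of (\ref{sum}) at most by a sign. This is also true when $\Gamma$ is a line. The square of every loop then fixes $D(b)$. This is impossible, since the large loop permutes the $N\ge3$ branches of $D$ cyclically.

Therefore some tangent loop of some $\Gamma$ has $\langle c(\Gamma),\rho\rangle\neq0$. It does not affect the other terms of (\ref{sum}). So it carries $D$ to a branch $\tilde D$ with
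$$\ri m\,(D-\tilde D)=\langle c(\Gamma),\rho\rangle\,y_\rho .$$
Up to the sign of $\rho$, this is (\ref{diff}) with the rational number $\nu=|\langle c(\Gamma),\rho\rangle/m|$. There are only countably many pairs $(\Gamma,\nu)$, so one of them occurs for uncountably many $u$. Corollary~\ref{C1} completes the proof.
\end{proof}

For polynomial Hamiltonians we obtain an exact converse of the main theorem of~\cite{BGH}.

\begin{corollary}
Let $V$ be a polynomial in $\bq^2$ and $\bq\cdot\bp$, of degree $N\ge3$ in the latter. Then $\bp^2+V$ is maximally superintegrable if and only if it is obtained from $\cH_N$ (\ref{HN}) by adding a constant and substituting $\bp\mapsto\bp+\nabla S$, with $S$ a polynomial in $\bq^2$.
\end{corollary}

\begin{proof}
Only necessity needs proof. We apply Theorem~\ref{T2} and use that $V$ contains no positive power of $u$. The coefficient of $D^{N-1}$ shows that $g$ is a polynomial in $r^2$, plus a possible term $cu$ when $N=3$. In that case the coefficients of $u^3$ and $u^2D$ in $V$ are
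$$c^2(\nu^{-2}-\gamma_3c),\qquad c\,(3\gamma_3c-2\nu^{-2}),$$
and their vanishing forces $c=0$. The quartic family is excluded by its term $u^2/\alpha$. For $\cH_{\rm Z}$, the coefficient of $u$ in $V$ is $(D-g_0)^2/\nu^2-D^2$, where $g_0$ is the value of $g$ at $r=0$. Hence $\nu=1$ and $g_0=0$, so that $u\,g\,\bq$ is the gradient of a polynomial in $\bq^2$.
\end{proof}

\subsection{Real systems with closed trajectories}

In the next statement no polynomial integral is assumed to exist.

\begin{theorem}\label{T3}
Let the coefficients in (\ref{poly}) be real, and suppose that $\cH$ has a stable circular orbit. Then $\cH$ has Bertrand's property at that orbit if and only if it is equivalent, through a real gauge transformation, to $\cH_{\rm Q}$ with real $\alpha,\beta,\kappa$ and rational $\nu$. In particular $N=4$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{P3}. For necessity, take $F$ and $\nu$ from Theorem~\ref{T1}. Let $y_\pm(u,b)$ be the two solutions near $L_0$ of $F(y)-uy^2=b$, and let $\eta_\pm=\ri D_\pm/\nu$. By (\ref{jump}), with a suitable labelling,
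\begin{equation}\label{eq}
\eta_+-\eta_-=y_+-y_-
\end{equation}
on an open set of real $(u,b)$, and hence for nearby complex values.

Put $P(u,\eta)=B(u,-\ri\nu\eta)$, and let $\tilde P$ be a polynomial in $\eta$ with $\tilde P_\eta=P_u$. Implicit differentiation gives
$$\partial_uy_\pm=\tfrac13\,\partial_b(y_\pm^3),\qquad \partial_u\eta_\pm=-\partial_b\bigl(\tilde P(u,\eta_\pm)\bigr).$$
Differentiating (\ref{eq}) with respect to $u$, we see that
$$\tfrac13(y_+^3-y_-^3)+\tilde P(u,\eta_+)-\tilde P(u,\eta_-)$$
is independent of $b$. So for fixed $u$ both $y_+-y_-\neq0$ and $y_+^3-y_-^3$ are algebraic in $b$, and therefore $y_+$ is algebraic too.

Since $F(y_+)=b+uy_+^2$, the graph of $f$ lies on an irreducible algebraic curve $\Gamma$. This curve is not a line, because $f''\ne0$. The functions $y_\pm$ merge when $\ell_b$ is tangent to the graph. Hence for generic $u$ near $u_0$ they are exchanged by a tangent loop, and (\ref{eq}) is (\ref{diff}). By Corollary~\ref{C1}, $\cH$ is equivalent to $\cH_{\rm Z}$ or to $\cH_{\rm Q}$.

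Suppose that $B=u(D-g)^2/\nu^2+\Lambda(D-g)$, where $\Lambda$ is a complex polynomial of degree $N$. Since $B$ is real, its two leading coefficients show that $\Imm g$ is a constant $c$. With $s=D-\Ree g$ we have
$$0=\Imm B=-2cus/\nu^2+\Imm\Lambda(s-\ri c)$$
for all $u$ and $s$, so $c=0$. After the real gauge transformation, (\ref{eom}) gives $D'=L^2+D^2/\nu^2>0$ for $L\neq0$. Then there is no circular orbit, which is a contradiction.

Hence $\cH$ is equivalent to $\cH_{\rm Q}$. The coefficients of $D^4$ and $D^3$ show that $\alpha$ and $g$ are real. The remaining coefficients show that $\kappa$, $\beta$ and the additive constant are real.
\end{proof}

\section{Quantization}\label{s6}

Both families in Theorem~\ref{T2} remain superintegrable after quantization in the plane. This follows from the factorization method~\cite{IH}. We work with formal differential operators and put
$$
\hat L=-\ri\hbar\,\partial_\phi,\qquad\hat\eta=\frac\hbar\nu\,r\partial_r,\qquad\mu=\frac{2\hbar}\nu,\qquad\text{so that}\quad\hat\eta\,u=u\,(\hat\eta-\mu).
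$$
We define
\begin{align*}
\hat\cH_{\rm Z}(\hat L)&=F(\hat\eta)+u\,(\hat L^2-\hat\eta^2),\\
\hat\cH_{\rm Q}(\hat L)&=u\Bigl(\hat L^2-\frac{\mu^2}4\Bigr)+\frac1\alpha\hat X^2-\ri\beta\hat\eta,\qquad\hat X=u-\kappa+\alpha\hat\eta^2 .
\end{align*}
For $\nu=1$ the first operator is the one proposed in~\cite{BGH} and studied in~\cite{CHLMB}. For real parameters the second one is formally self-adjoint with respect to $\dd r\,\dd\phi/r$.

\begin{proposition}
Let $2/\nu=m/l$ with $m,l$ positive integers. Each of these Hamiltonians commutes with $\hat L$ and with a non-zero differential operator
$$\re^{\ri m\phi}\,\hat k\bigl(\hat L+(l-1)\mu\bigr)\cdots\hat k(\hat L+\mu)\,\hat k(\hat L),$$
where $\hat k(L)$ is a radial differential operator which is polynomial in $L$.
\end{proposition}

\begin{proof}
The factor $\re^{\ri m\phi}$ shifts $\hat L$ by $l\mu$. So it suffices to find $\hat k(L)\neq0$ such that
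$$\hat\cH(L+\mu)\,\hat k(L)=\hat k(L)\,\hat\cH(L).$$

For $\hat\cH_{\rm Q}$, take $F$ from (\ref{FQ}) and put
$$\ell=L+\frac\mu2,\qquad M_\pm=\frac{\hat X}\alpha+\frac{\ell^2}2\pm\Bigl(\ell\hat\eta+\frac{\ri\beta}{2\alpha\ell}\Bigr).$$
Since $[\hat\eta,\hat X]=-\mu u$, we find
$$\alpha M_\pm M_\mp=\frac1\alpha\hat X^2-\ri\beta\hat\eta+u\,(\ell^2\mp\mu\ell)-F(\ell)=\hat\cH_{\rm Q}\bigl(\ell\mp\tfrac\mu2\bigr)-F(\ell).$$
Hence $\hat k=2\alpha\ell M_-$ has the required property.

For $\hat\cH_{\rm Z}$, put $\ell=L+\mu$ and
$$\tilde\cH=F(\hat\eta)+u\,(L+\hat\eta)(\ell-\hat\eta),\qquad M=\frac{F(\hat\eta)-F(-\ell)}{\hat\eta+\ell}+u\,(\ell-\hat\eta).$$
Then $(L-\hat\eta)\,\hat\cH_{\rm Z}(L)=\tilde\cH\,(L-\hat\eta)$, and
$$M(\hat\eta+\ell)=\hat\cH_{\rm Z}(\ell)-F(-\ell),\qquad(\hat\eta+\ell)M=\tilde\cH-F(-\ell).$$
So $\hat\cH_{\rm Z}(\ell)M=M\tilde\cH$, and we take $\hat k=M(L-\hat\eta)$.
\end{proof}

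In the classical limit, $\re^{2\ri\phi/\nu}\hat k$ becomes the integral $\cK_+$ of (\ref{KQ}) and of (\ref{KZ}), respectively.

\section{Conclusions and outlook}

Theorem~\ref{T1} describes all central Hamiltonians with closed trajectories near a stable circular orbit. Once the potential depends on the momenta, Bertrand's two solutions become members of a family parametrized by a holomorphic function, and this family is modelled on the generalized Zernike Hamiltonian. Rigidity returns under polynomial dependence on the momenta. By Theorem~\ref{T2}, at every order $N\ge3$ other than four the Zernike family is the only maximally superintegrable one. At order four there is one further family, and by Theorem~\ref{T3} it is the only one with stable closed real trajectories.

Several questions remain open.
\begin{itemize}
\item Theorem~\ref{T1} is local. One would like to characterize the data $(F,\nu,g)$ for which the Hamiltonian extends to the whole phase space.
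\item We have quantized the classical list, but we have not proved a quantum version of Theorem~\ref{T2}. There could be purely quantum systems whose additional integral degenerates as $\hbar\to0$. The self-adjoint realizations of $\hat\cH_{\rm Q}$ also remain to be studied.
\item The transport equation (\ref{transport}) only requires the period $T$ to be independent of the energy. The same method should therefore extend H\'enon's classification of isochrone potentials~\cite{Henon} to momentum-dependent forces.
\item For coalgebra Hamiltonians which are not linear in $J_+$, the lines $\ell_b$ are replaced by curves of higher degree. Their classification will need new arguments.
\end{itemize}

\end{document}
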